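# Sharp inequalities for the false discovery rate (FDR) of step down tests under positive dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adaptive step down test of Gavrilov, Benjamini and Sarkar has FDR at most $q$ for independent $p$-values. These authors asked how large its FDR can become under positive dependence, and how its critical values must be changed to restore control. Both questions are answered for positive regression dependence on the subset (PRDS) of true null hypotheses. For any number $n$ of hypotheses the FDR is at most $4q/(1+\sqrt q)^2$, and this constant is best possible. The smallest shift in the denominator of the critical values which restores the level $q$ is asymptotically $n(1-q)(9-q)/16$. Both results follow from a finite sample inequality for arbitrary step up-down tests. For a large class of critical values, including those given by concave rejection curves, the inequality is asymptotically exact at every proportion of true null hypotheses. The least favorable models arise by switching between two reverse martingale models. As a further application, the PRDS counterpart of the asymptotically optimal rejection curve is determined.

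## 1. Introduction

When $n$ hypotheses are tested simultaneously, the ordered $p$-values $p_{1:n}\le\dots\le p_{n:n}$ are usually compared with critical values $\alpha_{j:n}$ in a step up (SU) or step down (SD) manner. The SU test of Benjamini and Hochberg [2] (BH test) uses $\alpha_{j:n}=jq/n$. If $n_0$ null hypotheses are true, its FDR is at most $qn_0/n$. Benjamini and Yekutieli [4] extended this bound from independence to PRDS, and Sarkar [14] extended it to step up-down tests with the same critical values.

Adaptive tests try to recover the factor $n_0/n$. A prominent one is the SD test with critical values
$$
\alpha_{j:n}=\frac{jq}{n+d_n-j(1-q)},\qquad 1\le j\le n,\quad 0<q<1, \tag{1.1}
$$
and $d_n=1$. It was proposed by Benjamini et al. [3], together with a multiple stage SU version. Gavrilov et al. [9] proved that the SD test controls the FDR at level $q$ under independence. Its critical values approach those of the asymptotically optimal rejection curve (AORC) of Finner et al. [8].

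For equicorrelated normal statistics and $q=0.05$, the simulations of [9] gave FDR values up to $0.061$. Section 5 of that paper raises two questions.

- Is there a usable bound for the FDR of this test under positive dependence?
- How must $d_n$ be chosen in order to obtain FDR control at level $q$?

The appendix of [9] contains a first answer for PRDS, namely $FDR\le n_0q/(d_n+nq)$. This gives control for $d_n\ge n(1-q)$. For the original test, however, it is asymptotically $n_0/n$, which is the FDR of rejecting everything.

Later work has taken other directions. Benditkis and Janssen [1] studied (1.1) under martingale dependence. Blanchard and Roquain [6] and He and Sarkar [11] constructed different adaptive tests for positive dependence, and Goeman [10] and Ramdas [13] recently improved the BH test uniformly under PRDS. Goeman still lists the tests of [8] and [9] among those without proven validity under PRDS. We know of no earlier PRDS bound of order $q$ for the original test, and of no sharp condition on $d_n$.

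Our starting point is the approach of Heesen and Janssen [12]. They divide the number of false rejections of an SU test by its rejection threshold instead of by the number of rejections. The expectation of this ratio equals $n_0$ in reverse martingale models and is at most $n_0$ under PRDS; see [12, Lemma 7.1 and Remark 7.1] and, for the inequality, Blanchard and Roquain [5]. From this they derive the asymptotic worst case FDR of SU and SD tests under independence. They do not treat SD tests under dependence.

We evaluate the same ratio at an auxiliary threshold which the SD test has already passed and which depends on the unknown $n_0$. The counting argument which links this threshold to the final rejection set also appears in Goeman [10, Lemma 10], where it serves to construct new tests. Here it is used to analyze given tests, and we show that it asymptotically loses nothing. The matching models come from the switching construction of [12, Example 3.2(c)].

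Section 2 introduces the tests and models. Section 3 contains the finite sample inequality (Theorem 3.1) and the exact asymptotic worst case FDR (Theorem 3.2). In Section 4, Theorems 4.1 and 4.2 answer the two questions above, and Theorem 4.3 gives the curve which exhausts the level under PRDS. Proposition 4.1 shows that shifts $d_n=o(n)$ already fail in the normal model. All proofs are collected in Section 5.

## 2. Basic notation and dependence models

Let $p=(p_1,\dots,p_n)$ be a vector of $p$-values. As in [12], a $p$-value is called true or false according to its null hypothesis. There are $n_0\ge1$ true $p$-values, each with $P(p_i\le t)\le t$ for all $t$, and $n_1=n-n_0$ false ones. A set $D\subset[0,1]^n$ is decreasing if $y\in D$ and $x\le y$ in all coordinates imply $x\in D$.

**Definition 2.1.** The vector $p$ is **PRDS** if $t\mapsto P(p\in D\mid p_i\le t)$ is non-increasing, where defined, for every true $p_i$ and every decreasing Borel set $D$.

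The original definition of [4] conditions on $p_i=t$ and implies this one. All our lower bounds use models which satisfy the original definition and have uniform true $p$-values. The results therefore hold for either version.

Consider deterministic critical values $0<\alpha_{1:n}\le\dots\le\alpha_{n:n}\le1$ and put $\max\emptyset=0$. The **step up-down (SUD) test** of order $\ell\in\{1,\dots,n\}$, see Tamhane et al. [15], is given by
$$
R=\max\{r:\ p_{j:n}\le\alpha_{j:n}\text{ for all }\min(\ell,r)\le j\le r\}. \tag{2.1}
$$
The order $\ell=1$ yields the SD test and $\ell=n$ the SU test. We will often assume that
$$
c_j:=\alpha_{j:n}/j\quad\text{is non-decreasing in }j, \tag{2.2}
$$
which holds for (1.1). Under (2.2) the **multiple stage (MS) test** is given by
$$
R=\max\{r:\ B(c_j)\ge j\text{ for all }j\le r\},\qquad B(c):=\max\{i:\ p_{i:n}\le ic\}. \tag{2.3}
$$
For (1.1) with $d_n=1$ this is the multiple stage SU procedure of [3]. Its value of $R$ is at least that of the SD test.

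Each test rejects the hypotheses with $p_i\le\alpha_{R:n}$, and none if $R=0$. By Lemma 5.2 there are exactly $R$ rejections. Let $V(t)$ be the number of true $p$-values in $[0,t]$ and $V$ the number of rejected true ones. Then $FDR=E(V/R)$ with $0/0=0$. For a given test, $\Gamma_n(n_0)$ denotes the supremum of the FDR over all PRDS models with $n$ hypotheses of which $n_0$ are true.

**Example 2.1** (Switching model). Let $0<T<1$ and let $U_0,U_1,\dots$ be i.i.d. uniform on $(0,1)$. Take constant false $p$-values and the true $p$-values
$$
p_i=U_0\,1\{U_0>T\}+TU_i\,1\{U_0\le T\},\qquad 1\le i\le n_0. \tag{2.4}
$$
Read downwards from $t=1$, this model switches at $T$ from identical to independent $p$-values, as in [12, Example 3.2(c)]. Each true $p_i$ is uniform. Given $p_i=t$, the other true $p$-values are i.i.d. uniform on $(0,T)$ if $t\le T$, and they all equal $t$ if $t>T$. Hence $P(p\in D\mid p_i=t)$ is non-increasing for decreasing $D$, and the model is PRDS.

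**Example 2.2.** Three hypotheses suffice to violate the level of the SD test (1.1) with $d_n=1$. Take $n=3$, one false $p$-value equal to $0$, and (2.4) with $T=\alpha_{3:3}$. Both true hypotheses are rejected if the smaller true $p$-value is at most $\alpha_{2:3}$, and otherwise neither is. Thus
$$
FDR=\frac23\,T\Big[1-\Big(1-\frac{\alpha_{2:3}}T\Big)^2\Big]=\frac{2q(5+3q)}{9(1+q)^2},
$$
which is about $0.0519$ for $q=0.05$.

## 3. Inequalities for the FDR

### 3.1. Finite sample results

For SU tests under PRDS it is known that $FDR\le n_0\max_r\alpha_{r:n}/r$; see [12, Proposition 4.1(c)], where earlier work of Guo and Rao is credited. An SD test with $r$ rejections has also passed all critical values before the $r$-th one. The next theorem uses this information.

Put $m=\max(\ell,n_1+1)$ and
$$
A_r=\begin{cases}\dfrac{\alpha_{r:n}}r,& r<m,\\[3mm]
\Big(1-\dfrac{n_1}r\Big)\displaystyle\min_{m\le k\le r}\frac{\alpha_{k:n}}{k-n_1},& r\ge m.\end{cases} \tag{3.1}
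$$

**Theorem 3.1.** Assume PRDS.

(a) Every SUD test satisfies $FDR\le n_0\max_{r\le n}A_r$.

(b) Under (2.2) this bound reads
$$
FDR\le\frac{n_0^2}n\,\min_{m\le k\le n}\frac{\alpha_{k:n}}{k-n_1}. \tag{3.2}
$$

(c) Under (2.2) the MS test satisfies (3.2) with $m=n_1+1$.

The choice $k=r$ shows that $A_r\le\alpha_{r:n}/r$. In particular, the term $k=n$ of (3.2) is the bound of [9] quoted in the introduction.

### 3.2. Asymptotic worst case FDR

Let $s:[0,1]\to(0,1]$ be continuous, put $h(x)=xs(x)$, and suppose that
$$
\max_{j\le n}\Big|\frac{n\alpha_{j:n}}j-s\Big(\frac jn\Big)\Big|\longrightarrow0. \tag{3.3}
$$
Then $h$ is the limiting critical value curve, and it is non-decreasing. Throughout, $\pi$ stands for a proportion of true null hypotheses and $\beta=1-\pi$. For $\lambda\in[0,1]$ define
$$
A(x)=\begin{cases}s(x),&0\le x\le\max(\lambda,\beta),\\[1mm]
\Big(1-\dfrac\beta x\Big)\inf\Big\{\dfrac{h(u)}{u-\beta}:\ \beta<u\le x,\ u\ge\lambda\Big\},&\max(\lambda,\beta)<x\le1.\end{cases}
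$$

**Theorem 3.2.** Consider SUD tests of order $\ell_n$ with (3.3). Let $\ell_n/n\to\lambda$ and $n_0/n\to\pi\in(0,1)$. Assume that

(i) $s$ is non-decreasing, or

(ii) $x\mapsto\min\{x-\pi h(x),\beta\}$ is non-decreasing.

Then
$$
\lim_{n\to\infty}\Gamma_n(n_0)=\pi\sup_{0\le x\le1}A(x). \tag{3.4}
$$
In case (i) the limit equals
$$
W(\pi):=\pi^2\inf\Big\{\frac{h(u)}{u-\beta}:\ \beta<u\le1,\ u\ge\lambda\Big\}. \tag{3.5}
$$
Under (i) and (2.2) the MS tests have the limit (3.5) with $\lambda=0$.

**Remark 3.1.** Condition (i) holds for convex $h$, that is, for concave rejection curves. Condition (ii) holds for convex and for concave $h$, and it is preserved when $h$ is truncated at a constant. The lower bound in (3.4) uses only the models of Example 2.1.

We do not claim that Theorem 3.1 is attained for fixed $n$. However, a slight rounding of the critical values turns the limit (3.5) into a bound for every $n$. Below, (3.5) also defines $W(1)$.

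**Corollary 3.1.** Let $s$ be non-decreasing. Assume PRDS, (2.2) and
$$
\alpha_{j:n}\le\frac jn\,s\Big(\frac{j-1}n\Big),\qquad 1\le j\le n. \tag{3.6}
$$
Then $FDR\le W(n_0/n)$ for every SUD test of order $\ell\le\max(1,\lceil\lambda n\rceil)$ and for the MS test.

## 4. Applications to adaptive tests under dependence

### 4.1. The critical values of Gavrilov et al.

Introduce
$$
w_q(\pi)=\begin{cases}\pi,&0<\pi\le q,\\[1mm]
\dfrac{q\pi^2}{\big(1-\sqrt{(1-q)(1-\pi)}\big)^2},&q\le\pi\le1.\end{cases}
$$

**Theorem 4.1.** Consider the critical values (1.1) with $d_n=1$.

(a) For every $n$ and every PRDS model, the SD test and the MS test satisfy
$$
FDR\le w_q\Big(\frac{n_0}n\Big)\le\frac{4q}{(1+\sqrt q)^2}. \tag{4.1}
$$

(b) For both tests, $n_0/n\to\pi\in(0,1)$ implies $\Gamma_n(n_0)\to w_q(\pi)$. This limit exceeds $q$ for all $\pi\in(q,1)$. It equals the right hand side of (4.1) at $\pi_q=2\sqrt q/(1+\sqrt q)$.

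(c) For the SUD test of order $\lceil\lambda n\rceil$ with $0<\lambda\le1$, the supremum of the FDR over all $n$ and all PRDS models is
$$
\max\Big\{\frac{4q}{(1+\sqrt q)^2},\ \frac q{1-(1-q)\lambda}\Big\}.
$$

Thus PRDS inflates the FDR of the SD test by a factor of less than $4$, and no smaller factor is valid for all $q$. For $q=0.05$ the worst case is $0.1336$, more than twice the largest value simulated in [9]. It occurs at $\pi_q=0.365$, close to the location $0.35$ of the simulated maximum.

### 4.2. FDR control

By Theorem 4.1, the SD test with $d_n=1$ has level $\alpha$ under PRDS for all $n$ if and only if $q\le\alpha/(2-\sqrt\alpha)^2$. The second question of [9] concerns an adjustment of $d_n$ instead.

**Theorem 4.2.** Consider the SD or MS tests with critical values (1.1) and $d_n\ge1$. Put
$$
\delta_q=\frac{(1-q)(9-q)}{16}.
$$

(a) If $d_n\ge1+n\delta_q$, then $FDR\le q$ in every PRDS model.

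(b) If $\liminf_n d_n/n<\delta_q$, then $\limsup_n\max_{n_0}\Gamma_n(n_0)>q$.

The shift $n(1-q)$ of [9] can therefore be almost halved. On the other hand, no shift $d_n=o(n)$, which would preserve the AORC, gives control under PRDS. Table 1 shows some values.

| $q$ | worst case FDR for $d_n=1$ | $\pi_q$ | $d_n/n$ required in [9] | $\delta_q$ |
|---|---|---|---|---|
| 0.01 | 0.0331 | 0.182 | 0.99 | 0.556 |
| 0.05 | 0.1336 | 0.365 | 0.95 | 0.531 |
| 0.10 | 0.2309 | 0.481 | 0.90 | 0.501 |

*Table 1. Rounded values from Theorems 4.1 and 4.2.*

The AORC of [8] is designed so that the asymptotic worst case FDR under independence is $\min(\alpha,\pi)$ for every $\pi$. Formula (3.5) yields a curve with the same property under PRDS. For $0<\alpha<1$ let
$$
s_\alpha(x)=\begin{cases}\alpha,&0\le x\le\frac12,\\[1mm]
\min\Big\{1,\dfrac\alpha{4x(1-x)}\Big\},&\frac12<x\le1,\end{cases}
\qquad\quad \alpha_{j:n}=\frac jn\,s_\alpha\Big(\frac{j-1}n\Big). \tag{4.2}
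$$

**Theorem 4.3.** (a) Consider the critical values (4.2). Under PRDS the MS test and all SUD tests of order $\ell\le\lceil n/2\rceil$ satisfy $FDR\le\min(\alpha,n_0/n)$. Moreover, $n_0/n\to\pi\in(0,1)$ implies $\Gamma_n(n_0)\to\min(\alpha,\pi)$.

(b) Let $s$ be non-decreasing, and suppose that (3.5) with $\lambda=0$ gives $W(\pi)=\alpha$ for all $\pi\in(\alpha,1)$. Then $s=s_\alpha$ on $[0,1-\alpha/2]$.

**Remark 4.1.** Since $W$ increases with $s$, part (b) shows that $s_\alpha$ cannot be enlarged on $[0,1-\alpha/2]$ within the non-decreasing functions without losing control. The MS test based on (4.2) rejects everything that the BH test at level $\alpha$ rejects, because $c_j\ge\alpha/n$. Such improvements of the BH test were obtained earlier in [10] and [13], and we make no claim to dominate them.

### 4.3. Case of a normal model

The failure of the AORC is not restricted to Example 2.1. Let $Z,Z_1,Z_2,\dots$ be i.i.d. standard normal with density $\phi$ and survival function $\bar\Phi$. Consider the equicorrelated model
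$$
X_i=\mu_i+\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_i,\qquad p_i=\bar\Phi(X_i), \tag{4.3}
$$
which is PRDS by [4]. Take $\mu_i=0$ for true and $\mu_i=n$ for false null hypotheses.

**Proposition 4.1.** Let $0<\rho<1$ and $0<\pi<1/(1+\rho)$. There is $q_0>0$ with the following property. If $q<q_0$, $n_0/n\to\pi$ and $1\le d_n=o(n)$, then the SD tests (1.1) satisfy $\liminf_n FDR>q$ in the model (4.3).

The exact worst case within the normal models is not determined here.

## 5. Technical results and proofs

The first lemma is the PRDS inequality of [5, Lemma 3.2], compare [12, Remark 7.1(c)]. We include the short proof for the case needed below.

**Lemma 5.1.** Let $\tau=\tau(p)\in[0,1]$ be measurable, take finitely many values and be non-increasing in each coordinate. Under PRDS,
$$
E\Big(\frac{V(\tau)}\tau\,1\{\tau>0\}\Big)\le n_0.
$$

*Proof.* Fix a true $p_i$. Let $t_1<\dots<t_M$ be those values of $\tau$ for which $P(p_i\le t_j)>0$. The sets $D_j=\{\tau\ge t_j\}$ are decreasing. Put $D_{M+1}=\emptyset$. Since $P(p_i\le t_j)\le t_j$,
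$$
E\Big(\frac{1\{p_i\le\tau\}}\tau1\{\tau>0\}\Big)\le\sum_{j=1}^M\big[P(D_j\mid p_i\le t_j)-P(D_{j+1}\mid p_i\le t_j)\big].
$$
PRDS gives $P(D_{j+1}\mid p_i\le t_j)\ge P(D_{j+1}\mid p_i\le t_{j+1})$ for $j<M$. After this substitution the sum telescopes and is at most $1$. Now add over the true $p_i$. $\square$

**Lemma 5.2.** For (2.1) and (2.3), $R$ is non-increasing in each $p_i$. If $R\ge1$, exactly $R$ of the $p$-values are at most $\alpha_{R:n}$, and for (2.3) we have $B(c_R)=R$.

*Proof.* Lowering a $p$-value preserves each condition in (2.1) and (2.3), which gives the monotonicity.

For (2.1) we have $p_{R:n}\le\alpha_{R:n}$. If $R<n$ and $p_{R+1:n}\le\alpha_{R:n}$, then $r=R+1$ would satisfy the condition in (2.1), which is impossible.

For (2.3) and $R<n$ we have $R\le B(c_R)\le B(c_{R+1})\le R$. For $R=n$ the equality $B(c_n)=n$ is immediate. Hence $p_{R:n}\le Rc_R=\alpha_{R:n}$, and $p_{R+1:n}>(R+1)c_R$ if $R<n$. $\square$

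### 5.1. Proofs of Section 3

**Proof of Theorem 3.1.** Let $b=R-V\le n_1$ be the number of rejected false $p$-values. For $n_1<k\le R$ the ratio $(R-b)/(k-b)$ is non-decreasing in $b\in[0,n_1]$. Therefore
$$
\frac VR=\frac{R-b}R\le\Big(1-\frac{n_1}R\Big)\frac{k-b}{k-n_1}. \tag{5.1}
$$

(a) Put $k(r)=r$ for $r<m$. For $r\ge m$ let $k(r)$ be the smallest minimizer in (3.1). When $r$ increases by one, $k(r)$ either stays fixed or becomes the new value of $r$. So $k(r)$ is non-decreasing.

Define $\tau=\alpha_{k(R):n}$ for $R\ge1$ and $\tau=0$ for $R=0$. By Lemma 5.2, $\tau$ is non-increasing in each $p$-value. We claim that
$$
\frac VR\le A_R\,\frac{V(\tau)}\tau\qquad\text{on }\{R\ge1\}. \tag{5.2}
$$
For $R<m$ this is an equality. Let $R\ge m$ and $k=k(R)$. Since $\ell\le k\le R$, (2.1) gives $p_{k:n}\le\tau\le\alpha_{R:n}$. Thus at least $k$ of the $p$-values lie in $[0,\tau]$. All of them are rejected, so at most $b$ of them are false. Hence $V(\tau)\ge k-b$, and (5.1) implies (5.2). Lemma 5.1 proves (a).

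(b) Let $k=k(n)$. For $r\ge k$,
$$
A_r\le\Big(1-\frac{n_1}r\Big)\frac{\alpha_{k:n}}{k-n_1}\le A_n.
$$
For $r\le k$, condition (2.2) gives
$$
A_r\le c_r\le c_k=\Big(1-\frac{n_1}k\Big)\frac{\alpha_{k:n}}{k-n_1}\le A_n. \tag{5.3}
$$
So $\max_rA_r=A_n$, and $n_0A_n$ is the right hand side of (3.2).

(c) Use $m=n_1+1$ and $k=k(n)$. For $R\ge1$ put $K=\min(R,k)$ and $\tau=c_KB(c_K)$, and let $\tau=0$ for $R=0$. The quantity $B(c)$ is non-decreasing in $c$ and non-increasing in the $p$-values. Hence $\tau$ is non-increasing in each $p$-value.

If $1\le R\le k$, then $\tau=\alpha_{R:n}$ by Lemma 5.2. So $V/R=c_RV(\tau)/\tau\le A_nV(\tau)/\tau$ by (5.3).

If $R>k$, then $L=B(c_k)$ satisfies $k\le L\le B(c_R)=R$ and $p_{L:n}\le\tau=Lc_k\le\alpha_{R:n}$. As in (a) we get $V(\tau)\ge L-b$, whence
$$
\frac{V(\tau)}\tau\ge\frac{1-b/L}{c_k}\ge\frac{1-b/k}{c_k}=\frac{k-b}{\alpha_{k:n}}.
$$
By (5.1), again $V/R\le A_nV(\tau)/\tau$. Lemma 5.1 finishes the proof. $\square$

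**Proof of Theorem 3.2.** Note that $A\le s$, by the choice $u=x$.

**(I) Upper bound.** Let $r_n$ maximize $A_r$, and consider any subsequence along which $r_n/n$ converges, say to $x$. If $x\le\max(\lambda,\beta)$, then
$$
nA_{r_n}\le n\alpha_{r_n:n}/r_n\to s(x)=A(x).
$$
Otherwise, fix $u$ with $\beta<u\le x$ and $u\ge\lambda$. Since $m/n\to\max(\lambda,\beta)$, for large $n$ there are integers $k_n\in[m,r_n]$ with $k_n/n\to u$. By (3.1) and (3.3),
$$
\limsup_n nA_{r_n}\le\Big(1-\frac\beta x\Big)\frac{h(u)}{u-\beta}.
$$
Taking the infimum over $u$ and using Theorem 3.1(a), we obtain $\limsup_n\Gamma_n(n_0)\le\pi\sup A$.

**(II) Lower bound.** Fix $x\in(0,1]$ and put
$$
b=\min\{x-\pi h(x),\beta\},\qquad J=[\min(\lambda,x),x],\qquad T_x=\pi\inf_{u\in J,\ u>b}\frac{h(u)}{u-b}.
$$
Since $0<h(x)\le x$, we have $0<b<x$ and $x-b\le\pi$. Moreover $T_x>0$, and the choice $u=x$ gives $T_x\le1$. We claim that
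$$
\liminf_n\Gamma_n(n_0)\ge\Big(1-\frac bx\Big)T_x. \tag{5.4}
$$

Take $0<T<T_x$ and the true $p$-values (2.4). Let $b_n=n_1$ if $b=\beta$, and $b_n=\lfloor nb\rfloor$ if $b<\beta$. For large $n$, set $b_n$ false $p$-values equal to $0$ and the others equal to $1$. Put $r_n=\min(\lfloor nx\rfloor,b_n+n_0)$, so that $r_n/n\to x$.

We work on the event $\{U_0\le T\}$. There $p_{j:n}=0$ for $j\le b_n$. By the Glivenko–Cantelli theorem, almost surely
$$
p_{j:n}=\frac T\pi\Big(\frac jn-b\Big)+o(1)\qquad\text{uniformly for }b_n<j\le r_n.
$$
The definition of $T_x$ gives
$$
h(u)-\frac T\pi(u-b)\ge\Big(1-\frac T{T_x}\Big)h(b)>0\qquad\text{for }u\in J\cap[b,x].
$$
If $j>b_n$ and $\min(\ell_n,r_n)\le j\le r_n$, then the distance of $j/n$ from $J\cap[b,x]$ tends to zero uniformly in $j$. By (3.3) and the uniform continuity of $h$, eventually $p_{j:n}\le\alpha_{j:n}$ for all these $j$. Hence $R\ge r_n$.

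If no false $p$-value equal to $1$ is rejected, then $V/R\ge1-b_n/r_n\to1-b/x$. Otherwise everything is rejected and $V/R=n_0/n$. This can only happen for $b<\beta$, where $1-b/x=\pi s(x)\le\pi$. In either case $\liminf_n V/R\ge1-b/x$ almost surely on $\{U_0\le T\}$. Fatou's lemma and $T\uparrow T_x$ give (5.4).

**(III) Case (ii).** If $b=\beta$, the right hand side of (5.4) equals $\pi A(x)$ by the definition of $A$.

If $b<\beta$, then (ii) gives $u-\pi h(u)\le b$ for all $u\le x$. Thus $T_x=1$, and the right hand side of (5.4) is $\pi s(x)\ge\pi A(x)$.

Since $A$ is continuous at $0$, (3.4) follows.

**(IV) Case (i).** Let $\beta<u\le1$ and $u\ge\lambda$, and put $C_u=\pi h(u)/(u-\beta)$. For $x\le u$ we have $A(x)\le s(x)\le s(u)\le C_u$, because $\pi u\ge u-\beta$. For $x>u$ we have $A(x)\le(1-\beta/x)h(u)/(u-\beta)\le C_u$. Hence
$$
\sup A=\inf_uC_u=A(1),\qquad\text{and}\qquad \pi A(1)=W(\pi).
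$$
For $x=1$ we have $b=\beta$, so (5.4) gives the lower bound $W(\pi)$.

For the MS test, the upper bound follows from Theorem 3.1(b), (c) and step (I) with $\ell_n=1$. In the model of step (II) with $x=1$, all false $p$-values vanish and $V/R=1-n_1/R$. Since the MS test rejects at least as much as the SD test, the lower bound carries over. $\square$

**Proof of Corollary 3.1.** Put $\pi=n_0/n$. Let $\beta<u\le1$, $u\ge\lambda$ and $k=\lceil nu\rceil$. Then $k\ge m$ and $k/(k-n_1)\le u/(u-\beta)$. Since $(k-1)/n<u$, (3.6) gives $n\alpha_{k:n}/k\le s(u)$. So (3.2) is at most $\pi^2h(u)/(u-\beta)$. Take the infimum over $u$. $\square$

### 5.2. Proofs of Sections 4.1 and 4.2

Put $c=\sqrt{1-q}$. For $\delta\ge0$ consider the non-decreasing function
$$
s(x)=\frac q{1+\delta-c^2x}\le1.
$$
The critical values (1.1) satisfy (3.3) if $d_n/n\to\delta$, and they satisfy (3.6) if $d_n\ge1+n\delta$. We have $h(u)/(u-\beta)=q/G(u)$ with
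$$
G(u)=1+\delta+c^2\beta-c^2u-\frac{\beta(1+\delta)}u.
$$
For $0<\beta<1$ the function $G$ is concave on $(0,\infty)$. It has its maximum $(\sqrt{1+\delta}-c\sqrt\beta)^2$ at $u_*=\sqrt{\beta(1+\delta)}/c>\beta$. For $\lambda=0$, formula (3.5) therefore becomes
$$
W(\pi)=\begin{cases}\dfrac{q\pi^2}{(\sqrt{1+\delta}-c\sqrt\beta)^2},&u_*\le1,\\[3mm]
\dfrac{q\pi}{\delta+q},&u_*>1.\end{cases} \tag{5.5}
$$
The first line also holds for $\beta=0$, as is seen by letting $u\downarrow0$.

**Proof of Theorem 4.1.** Take $\delta=0$. Then $u_*\le1$ is equivalent to $\pi\ge q$, and (5.5) equals $w_q(\pi)$. Corollary 3.1 gives the first inequality in (4.1), and Theorem 3.2 gives the limit in (b).

The second inequality in (4.1) is clear for $\pi\le q$. For $\pi\ge q$ it follows from the identity
$$
2(1-c\sqrt\beta)-(1+\sqrt q)\,\pi=\Big(\sqrt{1-\sqrt q}-\sqrt{(1+\sqrt q)\beta}\Big)^2,
$$
whose right hand side vanishes exactly at $\pi=\pi_q$. For $q<\pi<1$ we have $c\sqrt\beta>\beta$. Thus $1-c\sqrt\beta<\pi$ and $w_q(\pi)>q$. This proves (a) and (b).

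For (c), Corollary 3.1 and Theorem 3.2 reduce the claim to finding the supremum of (3.5) over $\pi$. If $u_*\ge\lambda$, the restriction $u\ge\lambda$ has no effect and $W(\pi)=w_q(\pi)$. If $u_*\le\lambda$, that is $1-c^2\lambda^2\le\pi\le1$, then
$$
W(\pi)=\frac{\pi^2h(\lambda)}{\pi-(1-\lambda)}.
$$
This function is continuous and convex on that interval. Its values at the endpoints are $w_q(1-c^2\lambda^2)$ and $s(\lambda)=q/(1-c^2\lambda)$. Since $W\ge w_q$ everywhere, the supremum over $(0,1)$ and over $(0,1]$ equals $\max\{w_q(\pi_q),s(\lambda)\}$. $\square$

**Proof of Theorem 4.2.** Note that $\sqrt{1+\delta_q}=1+c^2/4$.

(a) Take $\delta=\delta_q$. Then
$$
\sqrt{1+\delta}-c\sqrt\beta-\pi=\Big(\frac c2-\sqrt\beta\Big)^2\ge0,
$$
so the first line of (5.5) is at most $q$. If $u_*>1$, then $\pi<(\delta+q)/(1+\delta)$, so the second line is also at most $q$. Apply Corollary 3.1.

(b) Pass to a subsequence with $d_n/n\to\delta<\delta_q$ and choose $\beta=c^2/4$. Then $u_*=\sqrt{1+\delta}/2<1$ and
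$$
0<\sqrt{1+\delta}-c\sqrt\beta<1-c^2/4=\pi.
$$
Hence $W(\pi)>q$. Theorem 3.2, whose proof applies along subsequences, gives the assertion. $\square$

**Proof of Theorem 4.3.** Introduce the straight lines $L_\pi(x)=\alpha(x-1+\pi)/\pi^2$. They satisfy
$$
\frac\partial{\partial\pi}L_\pi(x)=\alpha\,\frac{2(1-x)-\pi}{\pi^3}. \tag{5.6}
$$
Their envelope $g=\sup_{0<\pi\le1}L_\pi$ is therefore $g(x)=\alpha x$ for $x\le1/2$ and $g(x)=\alpha/(4(1-x))$ for $x>1/2$, with $g(1)=\infty$.

(a) For $s_\alpha$ we have $h(u)=\min\{u,g(u)\}$. On $(\beta,1]$, the function $\pi^2g(u)/(u-\beta)=\alpha g(u)/L_\pi(u)$ attains its minimum $\alpha$ at $u=1-\pi/2$. The function $\pi^2u/(u-\beta)$ attains its minimum $\pi$ at $u=1$. Both points are at least $1/2$, so $W(\pi)=\min(\alpha,\pi)$ for every $\lambda\le1/2$. Now apply Corollary 3.1, and Theorem 3.2 along subsequences on which $\ell_n/n$ converges.

(b) The equality $W(\pi)=\alpha$ means that $h\ge L_\pi$ on $[0,1]$, with equality at some point $u_\pi$. Consequently $\pi'\mapsto L_{\pi'}(u_\pi)$ attains its maximum over $(\alpha,1)$ at $\pi'=\pi$. By (5.6), $u_\pi=1-\pi/2$.

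Thus $h=g$ on $(1/2,1-\alpha/2)$. As $s\le1$ is continuous, $s=s_\alpha$ on $[1/2,1-\alpha/2]$. Letting $\pi\uparrow1$ in $h\ge L_\pi$ gives $s\ge\alpha$. Since $s$ is non-decreasing and $s(1/2)=\alpha$, we also have $s=\alpha$ on $[0,1/2]$. $\square$

### 5.3. Proofs of Section 4.3

**Proof of Proposition 4.1.** As in Finner et al. [7], we condition on the common factor $Z$. Put $\sigma=\sqrt{1-\rho}$ and $z_u=\bar\Phi^{-1}(u)$. Given $Z$, the true $p$-values are i.i.d. with distribution function
$$
F(u)=\bar\Phi(\xi_u),\qquad \xi_u=\frac{z_u-\sqrt\rho\,Z}\sigma,
$$
and $EF(u)=u$. Let $h(x)=qx/(1-(1-q)x)$, and set
$$
t=h(\beta),\qquad\kappa=\frac\pi\beta,\qquad\eta=\frac{(1-q)\pi}{\pi+q\beta},\qquad\gamma=\frac1{1+\rho}.
$$
Direct calculation gives $q=\kappa t/(1-t)$ and
$$
h(\beta+\pi y)=t\,\frac{1+\kappa y}{1-\eta y}\ge t\big(1+(\kappa+\eta)y\big),\qquad0\le y\le1. \tag{5.7}
$$

**(I) The limit $n\to\infty$.** By the Borel–Cantelli lemma, almost surely all false $p$-values are eventually below $\alpha_{1:n}$. Then $R\ge n_1$, so that $\liminf_n\alpha_{R:n}\ge t$. Lemma 5.2 and the Glivenko–Cantelli theorem give $\liminf_nR/n\ge\beta+\pi F(t)$. A second application, using (5.7), yields
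$$
\liminf_n\frac V{n_0}\ge Y:=F\big(t\,[1+(\kappa+\eta)F(t)]\big).
$$
Since $V/R\ge V/(n_1+V)$, Fatou's lemma implies
$$
\liminf_nFDR\ge\kappa\,E\Big(\frac Y{1+\kappa Y}\Big)=\kappa\,\big(t+H\,E_Q(N)\big). \tag{5.8}
$$
Here $H=E(F(t)^2)$, the probability measure $Q$ has density $F(t)^2/H$, and
$$
N=\frac1{F(t)^2}\Big(\frac Y{1+\kappa Y}-F(t)\Big).
$$
From $Y\ge F(t)$ we get $N\ge-\kappa$.

**(II) The limit $q\to0$.** Now $t\to0$, $\eta\to1$ and $z:=z_t\to\infty$. For two true statistics $X_1,X_2$ we have $H=P(X_1>z,X_2>z)$. Under $Q$, the variable $Z$ has its conditional law given this event.

Integration of the bivariate normal density over $[z,z+1]^2$ shows that $\log H\ge-(\gamma+o(1))z^2$. Since $\log t^2\sim-z^2$ and $\gamma<1$, it follows that
$$
H/t^2\longrightarrow\infty. \tag{5.9}
$$
For each $\varepsilon>0$ we also have $P(X_1+X_2>2(1+\varepsilon)z)\le\exp(-\gamma(1+\varepsilon)^2z^2)=o(H)$. Hence $(X_1+X_2)/z\to2$ in probability, conditionally on $\{X_1>z,X_2>z\}$.

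Given $(X_1,X_2)$, the variable $Z$ is normal with mean $\gamma\sqrt\rho\,(X_1+X_2)$ and variance $\gamma\sigma^2$. Thus $Z/z\to2\gamma\sqrt\rho$ in $Q$-probability.

Uniformly for $t\le u\le(2+\kappa)t$ we have $z_u/z\to1$, and therefore $\xi_u/z\to(1-2\gamma\rho)/\sigma=\gamma\sigma$ in $Q$-probability. It follows that $F(t)\to0$. By Mills' ratio,
$$
\frac{d\log F(u)}{d\log u}=\frac{\phi(\xi_u)}{\bar\Phi(\xi_u)}\cdot\frac{\bar\Phi(z_u)}{\sigma\phi(z_u)}\longrightarrow\gamma
$$
uniformly on that range. Consequently $Y/F(t)\to1$ and $(Y-F(t))/F(t)^2\to\gamma(\kappa+1)$, all in $Q$-probability. We arrive at
$$
N=\frac{Y-F(t)}{F(t)^2}-\frac{\kappa Y^2}{(1+\kappa Y)F(t)^2}\longrightarrow\gamma(\kappa+1)-\kappa=\gamma(1-\rho\kappa).
$$
The limit is positive because $\pi<1/(1+\rho)$. As $N\ge-\kappa$, we conclude that $\liminf_{q\to0}E_Q(N)>0$. By (5.9), the right hand side of (5.8) exceeds $q=\kappa(t+O(t^2))$ for all sufficiently small $q$. $\square$
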